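\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[small,it]{caption}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\gr}{\mathrm{gr}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title{The growth of revstack-sortable permutations\\
and a disproof of Steingr\'imsson's sorting conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Steingr\'imsson's sorting conjecture asserts that $t$ passes through a stack sort at least as many permutations of length $n$ if the input is reversed before each pass as they do if it is not.
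We prove that this fails, by a factor exponential in $n$, whenever $t\geqs10^{12}$ and $n\geqs t^3$.
To do so, we show that the exponential growth rate of the $t$-revstack-sortable permutations is asymptotic to $t^2/(2e)$.
The proof rests on a characterisation of sortable permutations by means of labels that obey a simple insertion rule.
Lower bounds come from staircases in which only adjacent cells constrain each other.
The upper bound comes from gridding a sortable permutation and separating the vertical interleaving of its points, recorded as a word, from their horizontal arrangement.
\end{abstract}

\section{Introduction}

Little is known about how many permutations can be sorted by several passes through a stack.
There are formulae for one pass and for two (see Knuth~\cite{Knuth} and Zeilberger~\cite{Zeilberger}), but none for any greater fixed number.
Even deciding which of two sorting procedures succeeds more often has proved difficult.

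To \emph{pass} a sequence $w$ of distinct integers through a stack, we read it from left to right.
On reading an entry, we pop all the smaller entries from the stack to the output, and then push the entry.
At the end we empty the stack.
The output is denoted $s(w)$. The map $s$ is due to West~\cite{West}, and satisfies $s(LmR)=s(L)\,s(R)\,m$ when $m$ is the greatest entry.
If $\rev$ denotes reversal, then $s\circ\rev$ is the \emph{revstack} map.
For example, $s$ sends $42513$ to $24135$, whereas revstack sends it to $13245$.

A permutation $\pi$ is \emph{$t$-stack-sortable} if $s^t(\pi)$ is increasing, and \emph{$t$-revstack-sortable} if $(s\circ\rev)^t(\pi)$ is increasing.
We write $\W^t_n$ and $\R^t_n$, respectively, for the sets of such permutations of length $n$.
Their exponential \emph{growth rates} are
\[
\gr(\W^t)\;=\;\lim_{n\to\infty}\sqrt[n]{|\W^t_n|}
\qquad\text{and}\qquad
\gr(\R^t)\;=\;\lim_{n\to\infty}\sqrt[n]{|\R^t_n|}.
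\]
Both limits exist, by Corollary~\ref{corFekete} below.
For background on stack sorting, see B\'ona's book~\cite{Bona}.

Our subject is the following conjecture, which was published by Dukes~\cite{Dukes} and is restated by Defant in~\cite{DefantFertility}.

\begin{conj}[Steingr\'imsson's sorting conjecture]\label{conjS}
If $0\leqs t\leqs n$, then $|\W^t_n|\leqs|\R^t_n|$, with strict inequality when $2<t<n-1$.
\end{conj}

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
&\textbf{Range}&\textbf{Result}\\
\hline
1968: Knuth~\cite{Knuth} & $t=1$ & $|\R^t_n|=|\W^t_n|$\\
2014: Bouvel and Guibert~\cite{BouvelGuibert} & $t=2$ & $|\R^t_n|=|\W^t_n|$\\
2014: Dukes~\cite{Dukes} & $t\geqs n-3$ & $|\R^t_n|\geqs|\W^t_n|$\\
\phantom{2014: }\emph{Theorem~\ref{thmMain}} & $t\geqs10^{12}$, $n\geqs t^3$ & $|\R^t_n|\leqs0.7^n\,|\W^t_n|$
\end{tabular}
\caption{The known cases of Conjecture~\ref{conjS}}\label{tabHistory}
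\end{table}

Table~\ref{tabHistory} lists the cases that have been decided.
Average behaviour also favours revstack. Defant~\cite{DefantFertility} proved that a long random permutation needs more than $0.62n$ applications of $s$ on average, and reported numerical evidence that about $0.46n$ applications of revstack suffice.

For fixed $t$, it is known that $(\sqrt t+1)^2\leqs\gr(\W^t)\leqs(t+1)^2$ (see~\cite{DefantCounting}), and the case $t=3$ is analysed in detail in~\cite{DEG}.
Zhang~\cite{Zhang} has recently used tableaux to count the $t$-stack-sortable permutations that end with their least entry.
Revstack is less well understood.
A pass can be undone if its sequence of pushes and pops is given, so $\gr(\R^t)\leqs4^t$, but we know of no earlier upper bound that is polynomial in $t$.

We show that $\gr(\R^t)$ is asymptotic to $t^2/(2e)$, and deduce that Conjecture~\ref{conjS} is false.
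In outline, our argument resembles that used by Bevan, Brignall, Elvey~Price and Pantone~\cite{BBEP} to bound the growth rate of the 1324-avoiders.
For a lower bound, they assemble a staircase of cells, subject only to conditions on adjacent pairs, from two-cell \emph{dominoes}.
For an upper bound, they grid an arbitrary permutation in the class, record the vertical interleaving of its points as an unrestricted word read from top to bottom, and count what is left.
Our dominoes differ from theirs.
Since $\R^t$ is not in general closed under taking subpermutations, we first need a substitute for pattern avoidance.

This is provided in Section~\ref{secLabels}, where we characterise sortability in terms of \emph{labels}.
In Section~\ref{secStaircases}, we use staircases to bound both growth rates from below (Theorem~\ref{thmLower}).
The main work is the upper bound for revstack.
In Section~\ref{secGridding}, we grid a sortable permutation and show how to identify the cell that contains each point.
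In Section~\ref{secUpper}, we count the arrangements within the cells, which yields Theorem~\ref{thmUpper}.
Comparing the bounds in Section~\ref{secCounter} then gives the counterexamples (Theorem~\ref{thmMain}).

\section{Label structure}\label{secLabels}

In this section, we describe how sortability changes when a new least entry is added to a permutation.
We treat the two procedures together, by reversing the direction of the passes rather than the permutation.

Let $\bar s=\rev\circ s\circ\rev$ be the mirror image of $s$.
A \emph{schedule} is a sequence $f_1,f_2,\ldots$ of maps, each either $s$ or $\bar s$.
We call $d$ \emph{forward} if $f_d=s$ and \emph{backward} otherwise, and let $F_d=f_d\circ\cdots\circ f_1$.
For $t\geqs1$, a permutation $\pi$ is \emph{$t$-sortable} if $t$ is forward and $F_t(\pi)$ is increasing, or $t$ is backward and $F_t(\pi)$ is decreasing.

In the \emph{plain} schedule every $d$ is forward, so the $t$-sortable permutations of length $n$ form $\W^t_n$.
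In the \emph{alternating} schedule, $d$ is forward exactly when it is odd.
In this case, by induction, $(s\circ\rev)^t(\rev(\pi))$ is $F_t(\pi)$ for odd $t$ and $\rev(F_t(\pi))$ for even $t$.
So the $t$-sortable permutations of length $n$ are the reverses of the elements of $\R^t_n$.

A sequence $w$ with $k$ entries has \emph{gaps} $0,\ldots,k$, gap $x$ having $x$ entries to its left.
We let a pass act on the gaps as well as on the entries.
Let $\phi_w(x)$ be the number of entries that $s$ has output at the moment when it pushes the $x$th entry of $w$, with $\phi_w(0)=0$.
The \emph{image} of gap $x$ of $w$ is gap $\phi_w(x)$ of $s(w)$.
Images under $\bar s$ are defined by reflection.
In both cases, the map on gaps is weakly increasing.

The first assertion of the following lemma extends the familiar fact that $s$ commutes with deleting the least entry (see~\cite[Lemma~2.1]{DefantFertility}).

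\begin{lemma}\label{lemPass}
Let $f$ be $s$ or $\bar s$, and let $w'$ be obtained by inserting a new least entry $p$ in gap $x$ of $w$.
Then $f(w')$ is obtained from $f(w)$ by inserting $p$ in the image of $x$, and taking images of gaps commutes with deleting $p$.
Both gaps adjacent to $p$ are sent to the gap immediately to the left of $p$ if $f=s$, and immediately to its right if $f=\bar s$.
Every other gap stays on the same side of $p$.
\end{lemma}

\begin{proof}
By symmetry we may take $f=s$.
Nothing is popped when $p$ is pushed, and $p$ is the next entry to be popped.
In all other respects the pass is the same as that for $w$.
So $p$ has $\phi_w(x)$ entries to its left in $s(w')$.
Moreover, $\phi_{w'}(y)=\phi_w(y)$ for $y\leqs x$, while $\phi_{w'}(x+1)=\phi_w(x)$, and $\phi_{w'}(y+1)=\phi_w(y)+1$ for $y>x$.
All the assertions follow.
\end{proof}

The \emph{label} of an entry of $w$ is the least $d$ such that the two gaps adjacent to it have the same image in $F_d(w)$.
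(The next proposition shows inductively that there is such a $d$.)
Since the maps on gaps are weakly increasing,
\begin{equation}\label{eqMeet}
\text{two gaps have the same image in $F_d(w)$}
\iff
\text{no label between them exceeds $d$.}
\end{equation}
We say that an entry is \emph{visible} from a gap if its label is greater than every label lying between it and the gap.
To \emph{raise} an entry is to add one to its label.

\begin{prop}\label{propRule}
Suppose that a new least entry is inserted in gap $x$. Then it has label~$1$.
An entry to the right of $x$ is raised if it is visible from $x$ and its label is forward.
An entry to the left of $x$ is raised if it is visible from $x$ and its label is backward.
No other label changes.
\end{prop}

\begin{proof}
We use the notation of Lemma~\ref{lemPass}, which shows immediately that $p$ has label 1.
By symmetry, it is enough to consider an entry $q$ to the right of $x$.
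Let its label in $w$ be $d$, and let $y$ and $z$ be the gaps immediately to its left and right.

By Lemma~\ref{lemPass}, the images of $y$ and $z$ are distinct in $F_{d-1}(w')$.
In $F_d(w')$, either they coincide, or they are the two gaps adjacent to $p$ and so coincide one pass later.
Thus $q$ is raised if they lie on opposite sides of $p$ in $F_d(w')$, and otherwise it keeps its label.

In $F_{d-1}(w)$, the image of $z$ is strictly to the right of that of $x$.
So in $F_{d-1}(w')$ it is to the right of $p$ and not adjacent to $p$, and pass $d$ leaves it to the right of $p$.
If $q$ is not visible from $x$, then by~\eqref{eqMeet} the same is true of $y$.
If $q$ is visible, then the image of $y$ in $F_{d-1}(w')$ is adjacent to $p$, and pass $d$ sends it to the left of $p$ exactly when $d$ is forward.
\end{proof}

From now on, we build each permutation of length $n$ from top to bottom, in $n$ \emph{steps} that insert $n,n-1,\ldots,1$ in turn.

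\begin{prop}\label{propSortable}
A permutation is $t$-sortable if and only if, just before each step other than the first, no label greater than $t$ lies between the gap about to be used and the most recently inserted entry.
\end{prop}

\begin{proof}
Suppose that $t$ is forward, the other case being symmetric.
For $v<n$, let $w_v$ consist of the entries of $\pi$ greater than $v$.
By Lemma~\ref{lemPass}, $F_t(\pi)$ is increasing if and only if, for each $v$ with $1\leqs v<n$, the gap of $w_v$ that receives $v$ is sent to the gap immediately to the left of $v+1$ in $F_t(w_v)$.
By the same lemma, this is the image of both the gaps of $w_v$ adjacent to $v+1$.
Now apply~\eqref{eqMeet}.
\end{proof}

For example, under the alternating schedule, building $35142$ produces the labels
\[
\underline1\;\to\;1\underline1\;\to\;\underline121\;\to\;131\underline1\;\to\;13\underline121,
\]
where the newest entry is underlined.
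The greatest label crossed is 2, so $35142$ is 2-sortable but not 1-sortable.

\begin{cor}\label{corFekete}
The sequences $|\W^t_n|$ and $|\R^t_n|$ are supermultiplicative in $n$.
Consequently, they are nondecreasing, their growth rates exist, and $|\R^t_n|\leqs\gr(\R^t)^n$ for every $n$.
\end{cor}

\begin{proof}
Given $t$-sortable permutations $\sigma$ and $\tau$, build $\sigma$, and then build a copy of $\tau$ in the gap immediately to the left of the least entry of $\sigma$.
The labels in the copy develop just as they do in $\tau$, so the result is $t$-sortable by Proposition~\ref{propSortable}.
For given lengths, this construction is injective.
Fekete's lemma then gives the assertions about growth rates.
\end{proof}

\section{Staircases of dominoes}\label{secStaircases}

In this section, we construct permutations in which no label ever exceeds $t$.
By Proposition~\ref{propSortable}, these are $t$-sortable.
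Let
\[
\psi(h)\;=\;h\,\sqrt[h]{(h-1)!}\;=\;\frac{h^2}{e}+O(h\log h).
\]

\begin{theorem}\label{thmLower}
If $t\geqs2$, then $\gr(\R^t)\geqs2\psi(\lfloor t/2\rfloor)$ and $\gr(\W^t)\geqs\psi(t)$.
\end{theorem}

The second inequality, which we need only for comparison, can also be read off from the product formula of Zhang~\cite[Section~4]{Zhang} by applying it to rectangular tableaux.
We include a direct proof, since one construction gives both bounds.

A \emph{cell} consists of the entries in an interval of positions.
Two adjacent cells form a \emph{domino} if their entries, read from top to bottom, alternate between the cells, starting in the left one.
Given $m\geqs h\geqs1$, a \emph{descending staircase} of \emph{width} $h$ is a concatenation $C_1\cdots C_m$ of cells with the following properties.
\begin{itemize}\itemsep0pt
\item The cell $C_i$ has $\min(h,m+1-i)$ entries.
\item Each cell ends with its greatest entry, which we call its \emph{head}.
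\item Each pair of adjacent cells forms a domino.
\end{itemize}
Figure~\ref{figStaircase} shows an example.
An \emph{ascending staircase} is the reverse of a descending one.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.36]
\fill[blue!7] (0.5,0.5) rectangle (3.5,9.5);
\fill[red!10] (3.5,0.5) rectangle (6.5,9.5);
\fill[blue!7] (6.5,0.5) rectangle (8.5,9.5);
\fill[red!10] (8.5,0.5) rectangle (9.5,9.5);
\draw[thick] (0.5,0.5) rectangle (9.5,9.5);
\foreach \x in {3.5,6.5,8.5} \draw[gray] (\x,0.5)--(\x,9.5);
\foreach \y [count=\x] in {7,4,9,1,5,8,2,6,3} \fill (\x,\y) circle (0.2);
\foreach \x/\y in {3/9,6/8,8/6,9/3} \draw (\x,\y) circle (0.35);
\end{tikzpicture}
\caption{A descending staircase of width 3, with its heads circled}\label{figStaircase}
\end{figure}

\begin{prop}\label{propStaircase}
Under the plain schedule, every descending staircase of width $h$ is $h$-sortable.
Under the alternating schedule, a descending staircase of width $h$ followed by an ascending staircase of width $h$ is $t$-sortable for every $t\geqs2h$, however the values of the two are interleaved.
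\end{prop}

\begin{proof}
In either kind of staircase, we call $C_{i-1}$ the \emph{outer} neighbour of $C_i$, and $C_{i+1}$ its \emph{inner} neighbour.
The head of a cell is its first entry to be inserted.
Suppose that a cell $C$ has $j$ entries and is about to receive another.
By the domino condition, its outer neighbour (if any) has $j+1$ entries, and all the cells further in have at most $j$.
If $j\geqs1$, then $C$ has an inner neighbour with exactly $j$ entries.

For the plain schedule, we claim that the head of a cell with $j$ entries always has label $j$, and that the other labels in the cell are smaller.
If $C$ is empty, then the new entry is the rightmost, and raises nothing.
Otherwise, the head of $C$ is visible and hides everything to its right.
So it is raised to $j+1$, the other labels in $C$ become at most $j$, and no other cell is affected.
This proves the claim, so no label exceeds $h$.

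For the alternating schedule, define the \emph{target} of a cell with $j\geqs1$ entries to be $2j-1$ in the descending staircase and $2j$ in the ascending one.
We claim that every nonempty cell always satisfies two conditions.
\begin{itemize}\itemsep0pt
\item[(i)] The label of its head is its target or one less, and exceeds all its other labels.
\item[(ii)] If its inner neighbour has equally many entries, then the label of its head is its target.
\end{itemize}

If $C$ is empty, then so are the cells further in, and the new label 1 satisfies~(i).
If not, then by~(ii) the head of $C$ is at its target.
It is therefore visible, and hides the cells further in.
Its label is odd if it lies to the right of the new entry and even if it lies to the left.
So it is raised, to one less than the new target, and~(i) holds for $C$.
In both cases,~(ii) is now vacuous for $C$.

Each remaining cell, whether further out than $C$ or in the other staircase, has its head at the end nearest to the new entry.
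So only its head can be visible.
By parity, a visible head is raised if it is one short of its target, and is unchanged if it is at its target.
In particular, the head of the outer neighbour of $C$, whose label exceeds every label in $C$, is visible, and so is at its target after the step.
Thus (i) and (ii) are preserved, and no label exceeds $2h$.
\end{proof}

\begin{prop}\label{propCount}
For $h,q\geqs1$, the number of permutations of length $\binom h2+hq$ that are descending staircases of width $h$ is at least $\psi(h)^{hq}\,\big(e(q+h)\big)^{-h^2}$.
\end{prop}

\begin{proof}
There are $q+h-1$ cells, of which $q$ have $h$ entries.
Read the entries from top to bottom, and write $j$ for an entry that is the $j$th greatest in its cell.
The $i$th occurrence of $j$ then belongs to $C_i$.
The domino conditions say precisely that the $(i+1)$th occurrence of $j$ precedes the $i$th occurrence of $j+1$.

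These conditions are satisfied by $1^{h-1}2^{h-2}\cdots(h-1)^1$ followed by any word with $q$ copies of each of $1,\ldots,h$ in which, for all $r$ and $j$, the $r$th occurrence of $j$ precedes the $r$th occurrence of $j+1$.
Such words correspond to standard Young tableaux of rectangular shape.
So, by the hook length formula~\cite{FRT}, their number is
\[
(hq)!\,\prod_{i=0}^{h-1}\frac{i!}{(q+i)!}
\;\geqs\;
\frac{(hq)!}{q!^{\,h}\,(q+h)^{\binom h2}}
\;\geqs\;
\frac{h^{hq}}{\big(e(q+h)\big)^{h^2}},
\]
where we have used $(hq)!\geqs(hq/e)^{hq}$ and $q!\leqs eq\,(q/e)^q$.
Finally, the entries of each of the $q$ full cells may be arranged horizontally in $(h-1)!$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLower}]
By Proposition~\ref{propCount}, the staircases of width $h$ have growth rate at least $\psi(h)$.
The values of two staircases of length $\ell$ can be interleaved in $\binom{2\ell}{\ell}$ ways, which doubles the growth rate.
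Now apply Proposition~\ref{propStaircase}, with $h=\lfloor t/2\rfloor$ and with $h=t$.
\end{proof}

Under the alternating schedule, each new entry raises the head of its cell twice, once directly and once through a later insertion on the other side.
Halving the width loses a factor of four in the growth rate, and the second staircase regains only a factor of two.
In the next two sections we prove that, asymptotically, no construction regains more.

\section{Gridding a sortable permutation}\label{secGridding}

For the rest of the argument we use the alternating schedule.
Thus a step raises the visible entries with odd labels on its right and those with even labels on its left.
In particular, it raises at most one entry with any given label.

Fix integers $D>t\geqs2$ and $N\geqs1$, and let $\pi$ be a $t$-sortable permutation of length $n=ND$.
We grid $\pi$ into $N$ cells of $D$ entries each, using $N+1$ vertical \emph{dividers}, one of which is at each end.
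The dividers are present throughout the construction of $\pi$.
The \emph{state} before a step consists of the dividers and the entries inserted so far.
The step selects a cell, and one of at most $D$ \emph{slots} in that cell.
Unless we say otherwise, anything associated with a step refers to the state just before it.

Our aim in this section is to specify the cell of each step economically.

The \emph{height} of a cell is its greatest label, or 0 if it is empty.
A cell is \emph{open} if its height is at most $t$, and \emph{closed} otherwise.
For $0\leqs d\leqs t$, a cell \emph{rises at $d$} when its height changes from $d$ to $d+1$.
In any step, at most one cell rises at $d$.
Since heights never decrease, the total number of rises is at most
\[
M\;=\;(t+1)N\;\leqs\;n.
\]

\subsection{The spine}

The \emph{zone} of a state extends from the most recently inserted entry, in both directions, as far as the nearest entries with labels greater than $t$, which we call its \emph{ends}.
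It is unbounded on any side that has no such entry, and initially it is the whole line.
By Proposition~\ref{propSortable}, the next slot lies in the zone.
So if the cell of the step is closed, then it contains an end of the zone. If it is open, then both its dividers lie in the zone.

For $0\leqs d\leqs t$, a \emph{$d$-cluster} is a maximal set of consecutive dividers between which no label exceeds $d$.
A cell \emph{belongs} to a cluster if both its dividers do.
For $d\geqs1$, each $d$-cluster is split by its cells of height $d$ into one or more $(d-1)$-clusters, its \emph{children}.
The \emph{favoured} child is the rightmost if $d$ is odd, and the leftmost if $d$ is even.

If the zone contains any dividers, then they form a $t$-cluster $S_t$.
In this case, we let $S_{d-1}$ be the favoured child of $S_d$, and call $S_t\supseteq\cdots\supseteq S_0$ the \emph{spine}.
It is determined by the state.
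Favoured children are analogous to the preferred children used in the analysis of binary search trees~\cite{DHIP,Wilber}, in that every departure from one can be charged to a counter.

Consider a step in an open cell.
Let $\lambda$ and $\rho$ be the greatest labels in the cell to the left and to the right of the slot, respectively, each taken to be 0 if there is none.
The \emph{level} of the step is $\min(\lambda,\rho)$.
Its \emph{anchor} is the right divider of the cell if $\rho\leqs\lambda$, and the left divider otherwise.
Thus no label between the slot and the anchor exceeds the level.
We write $K_j$ for the $j$-cluster containing the anchor, so $K_t=S_t$.

\begin{lemma}\label{lemSpine}
Suppose that a step in an open cell has level $d$.
\begin{itemize}\itemsep0pt
\item[(a)] For $d<j\leqs t$, the step causes a rise at $j$ if and only if $K_{j-1}$ is not the favoured child of $K_j$.
In that case, the cell that rises belongs to $K_j$. It lies immediately to the right of $K_{j-1}$ if $j$ is odd, and immediately to its left if $j$ is even.
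\item[(b)] The cell of the step lies immediately to the left of $K_d$ if $\lambda>\rho$, and immediately to its right if $\lambda<\rho$.
If $\lambda=\rho$, then it belongs to $K_d$ and rises at $d$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), suppose that $j$ is odd, the even case being the mirror image.
The only entry that could be raised from $j$ is the first to the right of the slot with label at least $j$.
Since $j>d$, this is also the first such entry to the right of the anchor, so it lies in the cell immediately to the right of $K_{j-1}$.
If $K_{j-1}$ is not the rightmost child of $K_j$, then that cell belongs to $K_j$ and has height $j$, so the entry is raised and the cell rises.
Otherwise, that cell either does not exist or has height greater than $j$, and there is no rise at $j$.

For (b), if $\lambda\neq\rho$, then the height of the cell exceeds $d$, so the anchor is an extreme divider of $K_d$.
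If $\lambda=\rho$, then the height is $d$.
Either the cell is empty, or it has a visible entry labelled $d$ on each side of the slot, one of which is raised.
In both cases it rises at $d$.
\end{proof}

A step in an open cell is \emph{rough} if it causes a rise in some cell, and \emph{calm} otherwise.
A calm step is \emph{regular} if its level is positive and has the same parity as the height of its cell.
Any step that is neither rough nor regular, including any step in a closed cell, is \emph{stray}.

\begin{prop}\label{propCalm}
Suppose that a calm step has level $d$, and that its cell has height $H$. Then $K_d=S_d$.
If $H$ is odd, then $d=\rho<\lambda=H$ and the cell lies immediately to the left of $S_d$.
If $H$ is even, then $d=\lambda<\rho=H$ and the cell lies immediately to the right of $S_d$.

Consequently, the cell of a regular step is determined by its level and the state.
\end{prop}

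\begin{proof}
There are no rises, so $K_d=S_d$ by Lemma~\ref{lemSpine}(a), and $H\geqs1$.
If $H$ were odd with $\rho=H$, or even with $\lambda=H$, then an entry of the cell labelled $H$ would be raised, causing a rise.
The rest follows from Lemma~\ref{lemSpine}(b).
\end{proof}

\subsection{Rough steps}

There are at most $M$ rough steps.
We cannot simply name their cells, because there are $N$ choices for each, and $N$ is unbounded.
Instead we record a little about the order in which cells rise.

For each $d$ with $0\leqs d\leqs t$, order the cells by the time at which they rise at $d$, putting those that never do so last, from left to right.
Let $T_d$ be the shape of the \emph{Cartesian tree}~\cite{Vuillemin} of this order.
That is, the root is the earliest cell, and the two subtrees are formed recursively from the cells to its left and to its right.
The nodes of $T_d$ correspond, from left to right, to the cells, and the earliest of any interval of cells is the one nearest the root.

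The \emph{frame} of $\pi$ consists of the following.
\begin{itemize}\itemsep0pt
\item The trees $T_0,\ldots,T_t$.
\item The set of pairs $(i,j)$ such that the $i$th step is rough and causes a rise at $j$.
\item For each rough step, its level and the sign of $\lambda-\rho$ (positive, negative or zero).
\end{itemize}

\begin{prop}\label{propFrame}
There are at most $\big(12e(t+1)D\big)^M$ frames.
The frame determines which steps are rough. Together with the state, it determines the cell of each rough step.
\end{prop}

\begin{proof}
There are at most $4^N$ choices for each tree, and hence $4^M$ for all of them.
The pairs form a subset of size at most $M$ of a set of size $(t+1)n=MD$, and there are at most $(eD)^M$ such subsets.
They identify the rough steps, for each of which there are at most $3(t+1)$ further choices.

Now consider a rough step of level $d$.
Starting from $K_t=S_t$, we find $K_{t-1},\ldots,K_d$ in turn, using Lemma~\ref{lemSpine}(a).
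If the step causes no rise at $j$, then $K_{j-1}$ is the favoured child of $K_j$.
Otherwise, the cell that rises at $j$ belongs to $K_j$.
No cell belonging to $K_j$ has yet risen at $j$, so this is the earliest to do so, and it can be read from $T_j$.
It determines $K_{j-1}$.
Finally, Lemma~\ref{lemSpine}(b) gives the cell of the step, where we use $T_d$ in the same way if $\lambda=\rho$.
\end{proof}

\subsection{Stray steps}

We call an entry \emph{unstable} if its label is at most $t$, and either the label is even and the entry is visible from the right divider of its cell, or the label is odd and the entry is visible from the left divider.

\begin{lemma}\label{lemUnstable}
During the construction of $\pi$, unstable entries are raised at most $4n$ times in total.
\end{lemma}

\begin{proof}
While its label is unchanged, an entry can lose visibility from a divider but cannot gain it.
So an unstable entry was already unstable just after the step that gave it its present label.
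It therefore suffices to count, for each step, the entries that receive a new label and are then unstable.

The inserted entry may be one of these.
Suppose that $q$ is another, lying to the right of the slot, and so raised from $d-1$ to some even $d\leqs t$.
Before the step, $q$ was visible from the slot, and afterwards it is visible from the right divider of its cell.
So afterwards it has the unique greatest label among the entries of its cell to the right of the slot.
There is thus at most one such $q$ in the cell of the step. Any other cell contains at most one, and if it does, then it rises at $d-1$.
The same holds on the left.
Hence the total is at most $3n+M\leqs4n$.
\end{proof}

For $1\leqs d\leqs t$, let $E_d$ be the cell immediately to the left of $S_d$ if $d$ is even, and immediately to its right if $d$ is odd.
We say that $d$ is \emph{exposed} if $E_d$ exists and contains an unstable entry labelled $d$.

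With each state we associate a list of cells, possibly with repetitions.
It starts with the cells that contain the ends of the zone and the cells immediately to either side of $S_0$, as far as these exist, from left to right.
It continues with the cells $E_d$ for the exposed values of $d$, in decreasing order of $d$.

\begin{prop}\label{propStray}
The cell of each stray step occurs in the list.
If the \emph{rank} of the step is the number of items that precede its first occurrence, then the ranks of all the stray steps sum to at most $8n$.
\end{prop}

\begin{proof}
If the cell is closed, or the step is calm with level 0, then the cell is among the first four items.
Otherwise, the step is calm, and its level $d\geqs1$ differs in parity from the height of its cell.
By Proposition~\ref{propCalm}, the cell is $E_d$, and its entry labelled $d$ nearest to the anchor is unstable.
So $d$ is exposed, and the rank is at most four more than the number of exposed values greater than $d$.

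Let $j>d$ be exposed, and let $q$ be the unstable entry labelled $j$ in $E_j$.
We claim that the step raises $q$.
Suppose that $j$ is even, the odd case being the mirror image.
Then $S_{j-1}$ is the leftmost child of $S_j$, so it contains the right divider of $E_j$.
It also contains the anchor, which is in $S_d$.
So every label between $q$ and the anchor is less than $j$, as is every label between the anchor and the slot.
Hence $q$ lies to the left of the slot and is visible from it, which proves the claim.

By Lemma~\ref{lemUnstable}, the ranks therefore sum to at most $4n+4n$.
\end{proof}

\section{An upper bound}\label{secUpper}

We now show that the pairs of staircases from Section~\ref{secStaircases} are asymptotically optimal.

\begin{theorem}\label{thmUpper}
For all integers $D>t\geqs2$ and all $\veps\in(0,1)$,
\begin{equation}\label{eqUpper}
\gr(\R^t)\;\leqs\;
\frac{\big(12e(t+1)D\big)^{(t+1)/D}}{(1-\veps)^{10}}
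\left(\frac{t^2}{2e}+\frac{D}{\veps^4}\right).
\end{equation}
Consequently, $\gr(\R^t)=t^2/(2e)+O(t^{11/6}\log t)$.
\end{theorem}

The level of a regular step accounts for a factor of $t$.
It remains to show that the choice of its slot accounts, on average, for a factor of only about $t/(2e)$.
We keep the notation of Section~\ref{secGridding}, and let $k$ be the number of steps of $\pi$ that are not regular.

\subsection{Blocks}

Consider a regular step of odd level $d$.
By Proposition~\ref{propCalm}, we have $\rho=d$, and $\lambda$ is a greater odd number, so $\lambda\geqs d+2$.
Take the entries of the cell that follow its last label greater than $d$, and cut this sequence after each entry labelled $d$.
The pieces that end with a label $d$ are the \emph{blocks}, which we number $0,1,2,\ldots$ from the left.
They are determined by the state and the level.

The slot lies immediately to the left of an entry in one of these blocks.
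We call this the block of the step, and call its number the \emph{index} of the step.
The step raises the last entry of its block to $d+1$.
For steps of even level, we reflect these definitions.
The sizes of the blocks play a role similar to that of the hook lengths in~\cite{Zhang}.

\begin{prop}\label{propIndex}
The indices of the regular steps sum to at most $2k$.
\end{prop}

\begin{proof}
Call an entry a \emph{record} if, on at least one side of it, its cell contains no greater label.
Suppose that a regular step has index $m$ and level $d$, which by symmetry we take to be odd.
The last entries of blocks $0,\ldots,m-1$ are records.
They are not raised, since they have odd labels and lie to the left of the slot.
After the step they have greater labels on both sides, so they cease to be records.
It is therefore enough to prove that no step creates more than two records, and that a regular step creates none.

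A new record must be either the inserted entry, or an entry $q$ that was not a record and has been raised.
Since $q$ is visible from the slot, it would already have been a record if it lay in a different cell.
So it lies in the cell of the step.
Define $\lambda$ and $\rho$ as before, even if this cell is closed.
There are greater labels on both sides of $q$, and none between $q$ and the slot.
So the label of $q$ is less than $\min(\lambda,\rho)$, and $q$ lies between the entries labelled $\lambda$ on the left of the slot and those labelled $\rho$ on the right.
Hence $q$ can become a record only if its label was $\min(\lambda,\rho)-1$.
At most one entry with this label is raised, so at most two records are created.

After a regular step of level $d$, the inserted entry and any such $q$ have labels at most $d$, and have labels at least $d+1$ on both sides.
So neither is a record.
\end{proof}

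The next proposition is the source of the factor of two.

\begin{prop}\label{propSizes}
For every $\veps>0$, the product of the sizes of the blocks of the regular steps is at most
\[
A_k\;=\;(1+\veps)^n\,\veps^{-k}\left(\frac{t}{2e}\right)^{n-k}.
\]
\end{prop}

\begin{proof}
Fix an entry $p$.
Let $d_0$ be the level of the step that inserts $p$ if that step is regular, and let $d_0=-1$ otherwise.
Let $d_1,d_2,\ldots$ be the levels of the successive regular steps whose blocks contain $p$.
We claim that $d_j\geqs d_{j-1}+2$ for each $j\geqs1$.

This is clear if $d_{j-1}=-1$.
Otherwise, by symmetry, suppose that $d=d_{j-1}$ is odd.
At all times after the corresponding step, the cell of $p$ has a label at least $d+2$ to the left of $p$, and a label at least $d+1$ at or to the right of $p$.
If $d_j$ is even, then it is the greatest label at or to the left of $p$ in the cell, so $d_j\geqs d+2$.
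If $d_j$ is odd, then it is the greatest label at or to the right of $p$, so $d_j\geqs d+1$, and hence $d_j\geqs d+2$ by parity.
This proves the claim.

Now let $u(d)=d+1+\veps t$.
Then $u(-1)=\veps t$, and $u(d)\leqs(1+\veps)t$ whenever $d$ is the level of a regular step.
By the claim and the inequality $1-1/x\leqs\log x$,
\begin{equation}\label{eqTelescope}
\sum_{j\geqs1}\frac{2}{u(d_j)}
\;\leqs\;
\sum_{j\geqs1}\log\frac{u(d_j)}{u(d_{j-1})}
\;\leqs\;
\log\frac{(1+\veps)t}{u(d_0)}.
\end{equation}
If a regular step has level $d$ and its block has size $a$, then the inequality $x\leqs e^{x-1}$ gives
\[
a\;\leqs\;\frac{u(d)}{2e}\,\exp\!\left(\frac{2a}{u(d)}\right).
\]
Multiply these inequalities over all regular steps.
The exponents add up to the sum, over all entries $p$, of the left side of~\eqref{eqTelescope}.
When we apply~\eqref{eqTelescope}, the factor $u(d)$ for each regular step cancels with the denominator $u(d_0)$ for the entry that it inserts.
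Each of the other $k$ entries has $u(d_0)=\veps t$.
So the product is at most
\[
(2e)^{-(n-k)}\,\big((1+\veps)t\big)^n\,(\veps t)^{-k}\;=\;A_k.\qedhere
\]
\end{proof}

\subsection{Counting the gridded permutations}

Define the \emph{word} of $\pi$ by reading its entries from top to bottom, writing the level for each entry inserted by a regular step and a star for each of the others.
As in~\cite{BBEP}, we make no attempt to determine which words can occur.

\begin{proof}[Proof of Theorem~\ref{thmUpper}]
Fix $k$.
We record the following data about $\pi$, and bound the number of possibilities using the inequality $\binom{a+b}{b}\leqs(1-\veps)^{-a}\veps^{-b}$.
\begin{itemize}\itemsep0pt
\item Its word, for which there are at most $\binom nk t^{n-k}$ choices.
\item Its frame, for which there are at most $\big(12e(t+1)D\big)^M$ choices by Proposition~\ref{propFrame}.
\item The ranks of the $k$ starred steps, where a rough step is given rank 0.
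By Proposition~\ref{propStray}, there are at most $\binom{8n+k}{k}\leqs(1-\veps)^{-8n}\veps^{-k}$ choices.
\item The slot of each starred step within its cell, for which there are at most $D^k$ choices in all.
\item The indices of the $n-k$ regular steps.
By Proposition~\ref{propIndex}, there are at most $\binom{n+k}{2k}\leqs(1-\veps)^{-n}\veps^{-2k}$ choices.
\end{itemize}

By Propositions~\ref{propFrame} and~\ref{propStray}, these data and the state determine each starred step completely.
By Proposition~\ref{propCalm}, they also determine the cell and the block of each regular step.

Given the data, try to rebuild a permutation by choosing, at each regular step, an entry of its block uniformly at random. Insert the new entry immediately to the left of the chosen one if the level is odd, and immediately to its right if the level is even.
Abandon the attempt if an instruction cannot be carried out.
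By Proposition~\ref{propSizes}, every $t$-sortable permutation that has these data is produced with probability at least $1/A_k$.
So at most $A_k$ permutations share the same data.

Summing over $k$, and using $1+\veps\leqs(1-\veps)^{-1}$, we obtain
\begin{align*}
|\R^t_n|
&\;\leqs\;
\frac{\big(12e(t+1)D\big)^{M}}{(1-\veps)^{10n}}
\,\sum_{k=0}^n\binom nk\left(\frac{t^2}{2e}\right)^{n-k}\left(\frac{D}{\veps^4}\right)^{k}\\[4pt]
&\;=\;
\frac{\big(12e(t+1)D\big)^{M}}{(1-\veps)^{10n}}
\left(\frac{t^2}{2e}+\frac{D}{\veps^4}\right)^{n}.
\end{align*}
Since $M/n=(t+1)/D$, taking $n$th roots and letting $N$ tend to infinity gives~\eqref{eqUpper}.

If $D=\lceil t^{7/6}\rceil$ and $\veps=t^{-1/6}$, then the right side of~\eqref{eqUpper} is $t^2/(2e)+O(t^{11/6}\log t)$.
Theorem~\ref{thmLower} supplies the matching lower bound $2\psi(\lfloor t/2\rfloor)=t^2/(2e)+O(t\log t)$.
\end{proof}

\section{Counterexamples to the conjecture}\label{secCounter}

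By Theorems~\ref{thmLower} and~\ref{thmUpper}, we have $\gr(\R^t)\leqs\big(\frac12+o(1)\big)\gr(\W^t)$ as $t$ tends to infinity, so Conjecture~\ref{conjS} is false.
We finish by giving an explicit range in which it fails.

\begin{theorem}\label{thmMain}
If $t\geqs10^{12}$ and $n\geqs t^3$, then $|\R^t_n|\leqs0.7^n\,|\W^t_n|$.
\end{theorem}

\begin{proof}
Let $L=\lceil t^{1/4}\rceil\geqs1000$, and apply~\eqref{eqUpper} with $D=(t+1)L$ and $\veps=1/50$.
Then
\[
\big(12e(t+1)D\big)^{(t+1)/D}\;\leqs\;(33L^9)^{1/L}\;<\;1.07,
\qquad
(1-\veps)^{-10}\;<\;1.224,
\qquad
\frac{D}{\veps^4}\;<\;0.035\cdot\frac{t^2}{2e}.
\]
So $\gr(\R^t)<0.68\,t^2/e$, and Corollary~\ref{corFekete} gives $|\R^t_n|\leqs(0.68\,t^2/e)^n$.

Now let $q=\big\lfloor\big(n-\binom t2\big)/t\big\rfloor$.
Then $tq\geqs n-t^2\geqs(1-1/t)\,n$, and $q\geqs t^2-t$.
By Corollary~\ref{corFekete} and Propositions~\ref{propStaircase} and~\ref{propCount},
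\[
|\W^t_n|\;\geqs\;\Big(\psi(t)\,\big(e(q+t)\big)^{-t/q}\Big)^{tq}.
\]
We have $\psi(t)\geqs t^{-1/t}\,t^2/e$, and $\big(e(q+t)\big)^{-t/q}$ increases with $q$. Hence
\[
\sqrt[n]{|\W^t_n|}
\;\geqs\;
\left(t^{-1/t}\,(et^2)^{-1/(t-1)}\,\frac{t^2}{e}\right)^{1-1/t}
\;>\;0.99\,\frac{t^2}{e}.
\]
The result follows, since $0.68/0.99<0.7$.
\end{proof}

\subsection{Finding smaller counterexamples}

We have not tried to optimise the constant $10^{12}$.
Most of the loss comes from allowing $D$ slots, and a factor of $\veps^{-4}$, for every step that is not regular.
The two procedures sort equally many permutations when $t\leqs2$, and our argument says nothing about moderate values of $t$.

\begin{prob}
Determine the least $t$ for which $|\R^t_n|<|\W^t_n|$ for some $n$.
\end{prob}

Our counterexamples also require $n$ to be much greater than $t$, since a staircase attains its growth rate only when the number of its cells is large compared with its width.
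In contrast, the results of Dukes for $t\geqs n-3$ and the averages computed by Defant concern values of $t$ proportional to $n$.
The conjecture may survive in that range.

\begin{prob}
Given $\delta>0$, is it true that $|\W^t_n|\leqs|\R^t_n|$ whenever $t\geqs\delta n$ and $n$ is sufficiently large?
\end{prob}

Finally, Propositions~\ref{propRule} and~\ref{propSortable} hold for every schedule, but Lemma~\ref{lemUnstable} and Proposition~\ref{propSizes} rely on strict alternation.
We do not know the asymptotic growth rate for a general pattern of reversals.

\end{document}
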